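\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\na}{\mathbb{N}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\esv}{\mathfrak{M}V(X)}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lim}{Lim}

\begin{document}

\title[The exact range of weights]{Analytic structure in spectra of weighted
algebras: the exact range of weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{46G20, 46G25, 46J20}
\keywords{weighted algebras, entire functions, spectrum, Riemann domain,
homogeneous polynomials}

\begin{abstract}
We characterize the weights $\eta(\|x\|)^{1/n}$ for which the spectrum of
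the associated algebra of entire functions is a Riemann domain over the
bidual for every Banach space. We also find the exact condition for each
space $\ell_p$, $1\le p<\infty$. It depends on $p$, and for $p>1$ it allows
algebras that are not translation invariant. On a large class of spaces the
weighted spectrum is always strictly larger than the spectrum of the entire
functions of bounded type, which answers a question of Carando and
Sevilla-Peris. Among the spaces with an unconditional basis, we identify
those for which every weight gives a Riemann domain.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this article is the spectrum of an algebra of entire
functions defined by a growth condition. Call
$\eta:[0,\infty[\,\to\,]0,\infty[$ \emph{admissible} if it is continuous and
nonincreasing, is normalized by $\eta(0)=1$, and $t^k\eta(t)\to0$ as
$t\to\infty$ for every $k$. On a complex Banach space $X$, the family of
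weights $V=\{\eta(\|\cdot\|)^{1/n}\}_n$ defines the Fr\'echet algebra
$HV(X)$ of entire functions $f$ such that
\[
\|f\|_\eps=\sup_{x\in X}|f(x)|\,\eta(\|x\|)^{\eps}<\infty
\quad\text{for all }\eps>0.
\]
Spaces of this kind were investigated in \cite{BBG} in finite dimensions and
in \cite{GMR} on Banach spaces. The spectrum $\esv$ is the set of continuous
characters of $HV(X)$. The decay required of $\eta$ says exactly that
$X^*\subseteq HV(X)$, so there is a projection $\pi:\esv\to X^{**}$,
$\pi(\phi)=\phi|_{X^*}$. We say that $\esv$ \emph{has an analytic structure}
if it carries some Hausdorff topology for which $\pi$ is a local
homeomorphism and all the functions $f''(\phi)=\phi(f)$, $f\in HV(X)$, are
holomorphic.

The model is the spectrum $\M_b(X)$ of the algebra $H_b(X)$ of entire
functions of bounded type. It was studied by Aron, Cole and Gamelin
\cite{ACG}, and Aron, Galindo, Garc\'{\i}a and Maestre \cite{AGGM} made it a
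Riemann domain for symmetrically regular $X$. Carando and Sevilla-Peris
\cite[Theorem 3.3]{CS} obtained the weighted counterpart: if $X$ is
symmetrically regular and
\begin{equation}\label{CScond}
\eta(s)\eta(t)\le C\eta(s+t),
\end{equation}
then $\esv$ has an analytic structure whose components are copies of
$X^{**}$. They also showed that each $f''$ belongs to $HV$ of every copy,
and they left open whether $\esv$ equals $\M_b(X)$. Condition \eqref{CScond}
allows at most exponential decay. Carando, Garc\'{\i}a, Maestre and
Sevilla-Peris \cite{CGMS} later treated general families of weights on
unbounded open subsets of symmetrically regular spaces, assuming that each
weight is controlled by the small translates of another one. These
conditions are sufficient ones.

\smallskip
Our purpose is to find conditions that are necessary and sufficient. Let
$\omega$ be the largest minorant of $\log(1/\eta)$ that is a convex function
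of $\log t$, and for $1\le p<\infty$ consider
\begin{equation}\tag{$T_p$}
\omega\big((t^p+1)^{1/p}\big)=O(\omega(t))\qquad(t\to\infty).
\end{equation}
We prove that $\esv$ has an analytic structure for every Banach space $X$ if
and only if $(T_1)$ holds (Theorem~\ref{all}). For symmetrically regular
spaces the sufficiency is in essence the result of \cite{CGMS}. The main
point is the necessity: when $(T_1)$ fails, there is a space isomorphic to
$\ell_2$ for which no topology on the spectrum will do. The statement that
$f''$ belongs to $HV$ of each copy of $X^{**}$ also has an exact range,
namely $\omega(2t)=O(\omega(t))$ (Theorem~\ref{doubling}).

Condition $(T_1)$ is equivalent to the translation invariance of $HV(X)$.
On a given space the analytic structure can survive well beyond it. We show
that $\M V(\ell_p)$ has an analytic structure if and only if $(T_p)$ holds
(Theorem~\ref{lp}). For $\eta(t)=\exp(1-e^{t^\alpha})$ this happens exactly
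when $\alpha\le p$.

The obstructions come from characters outside $\M_b(X)$. We prove that
$\M_b(X)\ne\esv$ for every admissible $\eta$ on a class of spaces that
includes the infinite dimensional superreflexive spaces and the spaces
containing $\ell_1$ (Theorem~\ref{larger}). This answers the question of
\cite{CS}, in particular for the functions of zero exponential type. On
$\ell_p$ the spectrum even determines the algebra (Theorem~\ref{rigid}).
Finally, a space with an unconditional basis has an analytic structure for
all weights if and only if all its polynomials are approximable
(Corollary~\ref{uncond}).

Several tools come from earlier work. Infinite convolutions of characters
that vanish in low degrees were used by Zagorodnyuk \cite{Z} to describe
$\M_b(X)$. Polynomials supported on partial Steiner systems go back to Dixon
\cite{Dix}; see also \cite{GMS}. The positive half of Theorem~\ref{lp} uses
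\cite[Lemma 1.7]{ACLM} in the way Carando, Muro and Vieira \cite{CMV} did
for the ball of $\ell_p$. Testing characters on products of polynomials in
disjoint variables, with suitably proportioned degrees, is a device of
Carando, Dimant and Rodr\'{\i}guez \cite{CDR}. The infinite products of
Section~\ref{sec-comp} are modelled on those used for symmetric functions in
\cite{CGZ}.

\smallskip
Let us fix the notation; our general reference is \cite{Din}. We write
$\Pol(^nX)$ for the continuous $n$-homogeneous polynomials, $\Pol(X)$ for
the algebra of all continuous polynomials, and
$M(f,t)=\sup_{\|x\|\le t}|f(x)|$. A polynomial is of \emph{finite type} if
it lies in the unital algebra generated by $X^*$, and \emph{approximable} if
its homogeneous parts are norm limits of homogeneous polynomials of finite
type. The Aron--Berner extension of $f$ to $X^{**}$ is $\bar f$. By the
theorem of Davie and Gamelin \cite{DG}, $M(\bar f,t)=M(f,t)$. The space $X$
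is symmetrically regular if every symmetric operator $X\to X^*$ is weakly
compact; reflexive spaces have this property.

By a character of $\Pol(X)$ we mean a nonzero multiplicative linear
functional $\phi$ whose restrictions $\phi_n$ to the spaces $\Pol(^nX)$ are
bounded. Put
\[
\M_t=\{\phi\in\M_b(X): |\phi(f)|\le M(f,t)\text{ for all }f\in H_b(X)\}.
\]
We use the following facts from \cite[Section 2]{ACG}. The spectrum
$\M_b(X)$ is the union of the sets $\M_t$. A character of $\Pol(X)$ with
$\|\phi_n\|\le Ct^n$ for all $n$ extends to an element of $\M_t$. Thus
$R(\phi)=\sup_{n\ge1}\|\phi_n\|^{1/n}$ is the least $t$ with $\phi\in\M_t$.

\section{Weights and sections}

Throughout, $\eta$ is admissible and $\omega$ is as in the Introduction,
with $\omega(0)=0$. The function $0$ and, for every $k$, a function
$k\log t-C_k$ are minorants of $\log(1/\eta)$. It follows that $\omega$ is
nonnegative, continuous and nondecreasing, and that
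$\omega(t)/\log t\to\infty$. The first two lemmas collect elementary facts.

\begin{lemma}\label{norms}
We have $\|f\|_\eps=\sup_t M(f,t)e^{-\eps\omega(t)}$ for every entire $f$,
and $\Pol(X)$ is dense in $HV(X)$.
\end{lemma}
\begin{proof}
As $\eta$ is nonincreasing, $\|f\|_\eps=\sup_tM(f,t)\eta(t)^\eps$, which is
at most the stated supremum. If $0<\|f\|_\eps<\infty$, then
$\eps^{-1}\log(M(f,t)/\|f\|_\eps)$ is a minorant of $\log(1/\eta)$. It is
convex in $\log t$ by the three circles theorem, so it is at most $\omega$.
This gives the other inequality.

Let $f=\sum_nP_n\in HV(X)$. The Cauchy inequalities give
$\|P_n\|_\eps\le\|f\|_\eps$, so $\sum_nr^nP_n$ converges to $f(r\,\cdot)$ in
$HV(X)$ for $0<r<1$. As $r\to1$, $f(r\,\cdot)\to f$ uniformly on bounded
sets, while the points with $\|x\|>t$ contribute at most
$2\|f\|_{\eps/2}\,\eta(t)^{\eps/2}$ to $\|f-f(r\,\cdot)\|_\eps$.
\end{proof}

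We may therefore regard all spectra as sets of characters of $\Pol(X)$, and
then $X^{**}\subseteq\M_b(X)\subseteq\esv$. For $P\in\Pol(^nX)$ we have
\[
\|P\|_\eps=a_\eps(n)\|P\|,\qquad\text{where }
a_\eps(n)=\sup_{t>0}t^ne^{-\eps\omega(t)}.
\]

\begin{lemma}\label{moments}
{\rm(a)} If $0<s<t$ and $n\log(t/s)\le\eps(\omega(t)-\omega(s))$, then
$a_\eps(n)\le t^n$.

{\rm(b)} Let $t\ge1$, $\gamma>0$ and $n=\lceil\gamma t\omega'(t)\rceil$,
where $\omega'$ is the right derivative. Then
$n\log t\ge\gamma(\omega(t)-\omega(1))$, and
$a_\eps(n)\le C_\eps t^ne^{-\gamma\omega(t)}$ whenever $\eps\ge2\gamma$. The
constant $C_\eps$ does not depend on $t$ or $\gamma$.
\end{lemma}
\begin{proof}
In (a), the concave function $u\mapsto nu-\eps\omega(e^u)$ is nonincreasing
for $u\ge\log t$, and it is at most $n\log t$ for $u\le\log t$.

In (b), put $\nu=\gamma t\omega'(t)$. By convexity,
$s^\nu e^{-\gamma\omega(s)}\le t^\nu e^{-\gamma\omega(t)}\le
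t^ne^{-\gamma\omega(t)}$ for all $s>0$. The case $s=1$ is the first
assertion. The second follows with
$C_\eps=\sup_s\max(1,s)e^{-\eps\omega(s)/2}$.
\end{proof}

\begin{remark}\label{conditions}\rm
By iteration, $(T_p)$ does not change if $t^p+1$ is replaced by $t^p+c$ with
any $c>0$. In the same way the condition
\begin{equation}\tag{$\Delta$}
\omega(2t)=O(\omega(t))\qquad(t\to\infty)
\end{equation}
does not change if $2$ is replaced by any number greater than $1$. Clearly
$(\Delta)\Rightarrow(T_1)\Rightarrow(T_p)$.

If $\log(1/\eta)$ satisfies one of these conditions, then so does $\omega$.
Indeed, let $b(t)$ be $2t$ or $(t^p+1)^{1/p}$. For $K$ large,
$K^{-1}\omega(b(t))-1$ is a minorant of $\log(1/\eta)$ that is convex in
$\log t$, so it is at most $\omega(t)$. In particular \eqref{CScond} implies
$(\Delta)$.
\end{remark}

The next estimate will make our sequences of characters converge.

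\begin{lemma}\label{schwarz}
Let $0<s<t$. If $\phi,\psi\in\M_s$ agree on the polynomials of degree at
most $N$, then for all $f\in HV(X)$
\[
|\phi(f)-\psi(f)|\le2(s/t)^Ne^{\omega(t)}\|f\|_1 .
\]
\end{lemma}
\begin{proof}
The entire function $\lambda\mapsto(\phi-\psi)(f(\lambda\,\cdot))$ vanishes
to order greater than $N$ at $0$. For $|\lambda|\le t/s$ it is bounded by
$2M(f,t)\le2e^{\omega(t)}\|f\|_1$. Apply the Schwarz lemma at $\lambda=1$.
\end{proof}

An \emph{$r$-section through $\phi$} is a map $\Phi$ from
$\{x\in X:\|x\|<r\}$ to the characters of $\Pol(X)$ such that
$\Phi(0)=\phi$, $\pi(\Phi(x))=\pi(\phi)+x$, and $x\mapsto\Phi(x)(f)$ is
holomorphic for every polynomial $f$. We do not assume that $\Phi$ is given
by translations.

\begin{lemma}\label{section}
If $\esv$ has an analytic structure and $\phi\in\esv$, then there are
$r,\eps,C>0$ and an $r$-section $\Phi$ through $\phi$ such that
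$|\Phi(x)(f)|\le C\|f\|_\eps$ for all $\|x\|<r$ and all $f$.
\end{lemma}
\begin{proof}
A local inverse of $\pi$ gives a section $\Phi$ with values in $\esv$ such
that $x\mapsto\Phi(x)(f)$ is continuous for every $f\in HV(X)$. If the
estimate failed on every small ball, there would be $x_j\to0$ such that
$\Phi(x_j)$ is not dominated by $j\|\cdot\|_{1/j}$. But $(\Phi(x_j))_j$
converges pointwise on the Fr\'echet space $HV(X)$, so it is equicontinuous
by the Banach--Steinhaus theorem. This is a contradiction.
\end{proof}

\section{Characters of prescribed growth}

We first construct characters on $\ell_q$ that vanish in the degrees
$1,\dots,N$ and have the largest possible norm from a fixed multiple of $N$
onwards. The linear dependence on $N$ is what leads to sharp results without
any regularity assumption on $\omega$.

\begin{lemma}\label{design}
Let $1\le q<\infty$ and $N\ge1$. There is an ultrafilter $\mathcal U$ on the
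unit sphere of $\ell_q$ such that:

{\rm(a)} $\lim_{y,\mathcal U}P(y)=0$ for all $P\in\Pol(^k\ell_q)$ with
$1\le k\le N$;

{\rm(b)} for every $n\ge\lceil q\rceil(2N+1)$ there is
$Q\in\Pol(^n\ell_q)$ with $\|Q\|\le1$ and $\lim_{y,\mathcal U}Q(y)=1$.
\end{lemma}
\begin{proof}
Put $L=2N+1$ and $m=\lceil q\rceil$. Index the coordinates of $\ell_q$ by
the disjoint union of the planes $\mathbb F_D\times\mathbb F_D$, where $D>L$
is prime. Let $G_D$ be the set of the $D^L$ polynomials over $\mathbb F_D$
of degree less than $L$, and let $G$ be the disjoint union of the sets
$G_D$. For $g\in G_D$ consider the unit vector
\[
y_g=D^{-1/q}\sum_{i\in\mathbb F_D}\zeta_{g,i}\,e_{(i,g(i))},
\]
where the $\zeta_{g,i}$ are independent and uniformly distributed on the
unit circle.

Let $P\in\Pol(^k\ell_q)$ with $1\le k\le N$ and $\|P\|\le1$. Regard $P(y_g)$
as a polynomial $F$ in $(\zeta_{g,i})_i\in\cc^D$. We have
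$\|dP(y_g)\|\le2^N$, and $D^{-1/q}\|w\|_q\le D^{-1/\max(q,2)}\|w\|_2$ for
$w\in\cc^D$. So on the torus the gradient of $F$ has Euclidean norm at most
$\beta_D=2^ND^{-1/\max(q,2)}$. Since $F(0)=0$, Parseval's identity gives
\[
\mathbb E|P(y_g)|^2\le\mathbb E\sum_i|\partial_iF|^2\le\beta_D^2 .
\]
The variables $|P(y_g)|$, $g\in G_D$, are independent and take values in
$[0,1]$. By Hoeffding's inequality \cite{H}, their average exceeds
$\beta_D+D^{-1/4}$ with probability at most $\exp(-2D^{2N+1/2})$.

The $k$-homogeneous polynomials in $D^2$ variables form a space of complex
dimension at most $D^{2N}$. Its unit ball has a $1/D$-net with at most
$(3D)^{2D^{2N}}$ elements. Since
$N(3D)^{2D^{2N}}\exp(-2D^{2N+1/2})\to0$, we can fix the $\zeta_{g,i}$ so
that, for all large $D$,
\[
D^{-L}\sum_{g\in G_D}|P(y_g)|\le(\beta_D+D^{-1/4}+D^{-1})\|P\|
\]
for all homogeneous $P$ of degree between $1$ and $N$. Given finitely many
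such polynomials $P_1,\dots,P_s$ and numbers $D_0,\gamma>0$, the set
\[
\Big\{y_g: g\in G_D,\ D\ge D_0,\ \sum_{j}|P_j(y_g)|<\gamma\Big\}
\]
is therefore nonempty. These sets form a filter base. Any ultrafilter
$\mathcal U$ containing them satisfies (a).

To prove (b), define for $g\in G_D$
\[
A_g(x)=D^{-L(1-1/q)}\sum_{i_1,\dots,i_L\ \mathrm{distinct}}\
\prod_{l=1}^L\overline{\zeta_{g,i_l}}\,x_{(i_l,g(i_l))}.
\]
Any $L$ distinct points lie on the graph of at most one $g\in G$. Hence
H\"older's inequality gives
\[
\sum_{g\in G}|A_g(x)|^q\le\sum_{g\in G}\ \sum_{i_1,\dots,i_L\
\mathrm{distinct}}\ \prod_{l=1}^L|x_{(i_l,g(i_l))}|^q\le\|x\|^{qL}.
\]
For the same reason $A_g(y_h)=0$ if $h\ne g$. Moreover
$A_g(y_g)=\prod_{l=0}^{L-1}(1-l/D)$, which tends to $1$ as $D\to\infty$.
Take norm one functionals $y_g^*$ with $y_g^*(y_g)=1$. The pointwise sum
$Q=\sum_{g\in G}A_g^m\,(y_g^*)^{n-mL}$ is an $n$-homogeneous polynomial of
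norm at most $1$, and $Q(y_g)=A_g(y_g)^m\to1$ along $\mathcal U$.
\end{proof}

In what follows $\kappa=30\lceil q\rceil$.

\begin{proposition}\label{growth}
Let $1\le q<\infty$, $t_k\to\infty$ and $0<h_k\le\log t_k$. There is
$\phi\in\M V(\ell_q)$ with $\pi(\phi)=0$ such that, for infinitely many $k$,
\[
\|\phi_n\|\ge(e^{-h_k}t_k)^n\quad\text{for all }
n\ge\kappa\,\omega(t_k)/h_k .
\]
\end{proposition}
\begin{proof}
Set
\[
\rho_k=e^{-h_k/2}t_k,\qquad N_k=\lceil4\omega(t_k)/h_k\rceil,\qquad
L_k=\lceil q\rceil(2N_k+1).
\]
Both $\rho_k$ and $\omega(t_k)/h_k$ tend to infinity. We pass to a
subsequence so that, with $\rho_0=0$ and $\Lambda_k=\sum_{j<k}L_j$,
\[
\omega(t_k)\ge\max(h_k,k,\Lambda_k)\qquad\text{and}\qquad
\rho_k^q\ge2\rho_{k-1}^q .
\]
Then $2L_k\le\kappa\,\omega(t_k)/h_k$. Put
$r_k=(\rho_k^q-\rho_{k-1}^q)^{1/q}$.

Write $\ell_q$ as the $\ell_q$-sum of copies $Y_k$ of itself. Let
$\mathcal U_k$ be the ultrafilter on the sphere of $Y_k$ given by
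Lemma~\ref{design} with $N=N_k$. Define $\phi^{(0)}(f)=f(0)$ and
\[
\phi^{(k)}(f)=\lim_{y_1,\mathcal U_1}\cdots\lim_{y_k,\mathcal U_k}
f(r_1y_1+\dots+r_ky_k).
\]
Then $\phi^{(k)}\in\M_{\rho_k}$. By Lemma~\ref{design}(a), applied to the
innermost limit, $\phi^{(k)}$ and $\phi^{(k-1)}$ agree in degrees at most
$N_k$. Lemma~\ref{schwarz} gives
\[
|\phi^{(k)}(f)-\phi^{(k-1)}(f)|\le2e^{-N_kh_k/2+\omega(t_k)}\|f\|_1
\le2e^{-k}\|f\|_1 .
\]
So $\phi^{(k)}$ converges pointwise to some $\phi\in\M V(\ell_q)$, and
$\pi(\phi)=0$.

Fix $k$ and $n\ge\kappa\,\omega(t_k)/h_k$. The numbers
$\alpha_j=(r_j/\rho_k)^q$, $j\le k$, have sum $1$, and $\alpha_k\ge1/2$. For
$j<k$ let $d_j\ge0$ be the largest multiple of $L_j$ not exceeding
$n\alpha_j$, and let $d_k=n-\sum_{j<k}d_j$. Then
\[
L_k\le n/2\le n\alpha_k\le d_k\le n\alpha_k+\Lambda_k .
\]
Take $Q_j\in\Pol(^{d_j}Y_j)$ as in Lemma~\ref{design}(b), with $Q_j=1$ if
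$d_j=0$. Put $Q(x)=\prod_{j\le k}Q_j(x_j)$, where $x_j$ is the component of
$x$ in $Y_j$. For every $l\ge k$ we have
$\phi^{(l)}(Q)=\prod_jr_j^{d_j}$, so this is also the value of $\phi(Q)$.
The inequality of the arithmetic and geometric means gives
$\|Q\|\le\prod_j(d_j/n)^{d_j/q}$, where factors with $d_j=0$ are omitted.
Therefore
\[
\|\phi_n\|\ge\rho_k^n\prod_j\Big(\frac{n\alpha_j}{d_j}\Big)^{d_j/q}
\ge\rho_k^n\Big(1+\frac{2\Lambda_k}{n}\Big)^{-n}
\ge\rho_k^ne^{-2\Lambda_k}.
\]
Since $2\Lambda_k\le2\omega(t_k)\le nh_k/2$, the proof is complete.
\end{proof}

For $1\le p\le q<\infty$ let $X_{p,q}=\cc\oplus_p\ell_q$, with norm
$(|\lambda|^p+\|y\|_q^p)^{1/p}$. Note that $X_{p,p}$ is isometric to
$\ell_p$. We now show that rapid growth of $\omega$ limits the size of the
sections through the characters just constructed.

\begin{lemma}\label{obstruction}
Suppose that $e\le t_k\to\infty$, $0<h_k\le1$ and
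$\omega(e^{h_k}t_k)\ge k\,\omega(t_k)$. Put
$n_k=\lceil\kappa\,\omega(t_k)/h_k\rceil$. There is $\phi\in\M V(X_{p,q})$
such that, for each $\eps>0$, infinitely many $k$ have the following
property. If $0<r\le t_k$ and $\Phi$ is an $r$-section through $\phi$ with
$|\Phi(x)(f)|\le C\|f\|_\eps$ for all $\|x\|<r$ and all $f$, then
\begin{equation}\label{key}
n_k\Big(\frac r{e\,t_k}\Big)^p\le1+\log C+3n_kh_k .
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi\in\M V(\ell_q)$ be given by Proposition~\ref{growth}, and put
$\phi(f)=\psi(f(0,\cdot))$. Take one of the infinitely many $k$ in that
proposition, so large that
$2\kappa\,\omega(t_k)+2\le\eps(k-1)\omega(t_k)$. We drop the index $k$ and
set $j=\lfloor n(r/(et))^p\rfloor\le n$. Since
\[
(n+j)h\le2nh\le\eps\big(\omega(e^ht)-\omega(t)\big),
\]
Lemma~\ref{moments}(a) gives $a_\eps(n+j)\le e^{2nh}t^{n+j}$.

Let $Q\in\Pol(^n\ell_q)$ have norm one, and put
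$P(\lambda,y)=\lambda^jQ(y)$. Then
$\|P\|\le(j/n)^{j/p}\le(r/(et))^j$, with the convention $0^0=1$. Regard $Q$
as a polynomial on $X_{p,q}$. Since $\pi(\phi)=0$, multiplicativity gives
$\Phi(\lambda,0)(P)=\lambda^j\,\Phi(\lambda,0)(Q)$. By the maximum principle
for $\lambda\mapsto\Phi(\lambda,0)(Q)$,
\[
r^j|\psi(Q)|\le\sup_{|\lambda|<r}|\Phi(\lambda,0)(P)|
\le Ca_\eps(n+j)\|P\|\le Ce^{2nh}t^nr^je^{-j}.
\]
Take the supremum over $Q$ and use $\|\psi_n\|\ge e^{-nh}t^n$. We get
$j\le\log C+3nh$, which implies \eqref{key}.
\end{proof}

\section{The spectrum}

For $z\in X^{**}$ and $f\in\Pol(X)$ put $\tau_zf(x)=\bar f(x+z)$, $x\in X$.
The formula $\partial_zf(x)=z(df(x))$ defines a derivation of $\Pol(X)$ that
lowers the degree. Let $P\in\Pol(^nX)$ have symmetric form $A$, and let
$\bar A$ be the extension of $A$ by iterated weak-star limits. Then
$\partial_z^kP(x)=\frac{n!}{(n-k)!}\bar A(z^k,x^{n-k})$. An argument of
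$\bar A$ that belongs to $X$ may be moved to any position, so the binomial
formula yields
\begin{equation}\label{exp}
\tau_z=\sum_{k\ge0}\frac{\partial_z^k}{k!}.
\end{equation}
Thus, on any Banach space, $\tau_z$ is an automorphism of $\Pol(X)$ with
inverse $\tau_{-z}$.

We say that $\esv$ \emph{splits into sheets} if the following hold:
\begin{itemize}
\item for $\phi\in\esv$ and $z\in X^{**}$, the character $\phi\circ\tau_z$
extends to an element $\phi^z$ of $\esv$;
\item $(\phi,z)\mapsto\phi^z$ is a bijection of
$\pi^{-1}(0)\times X^{**}$ onto $\esv$;
\item $z\mapsto\phi^z(f)$ belongs to $H_b(X^{**})$ for all $\phi\in\esv$ and
$f\in HV(X)$.
\end{itemize}
Since $\pi(\phi^z)=\pi(\phi)+z$, we then obtain an analytic structure by
giving $\pi^{-1}(0)$ the discrete topology. Its components are copies of
$X^{**}$. If $X$ is symmetrically regular, then $\tau_z\tau_w=\tau_{z+w}$
\cite[Lemma 6.28]{Din}, and this structure is the one in \cite{CS}.

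\begin{lemma}\label{sheets}
Suppose that for each $\phi\in\esv$ and $R>0$ there are $C,\eps>0$ such that
$|\phi(\tau_zf)|\le C\|f\|_\eps$ for all $f\in\Pol(X)$ and $\|z\|\le R$.
Then $\esv$ splits into sheets.
\end{lemma}
\begin{proof}
The extensions $\phi^z$ exist by Lemma~\ref{norms}. Given $\psi\in\esv$, the
only solution of $\psi=\phi^z$ with $\pi(\phi)=0$ is $z=\pi(\psi)$,
$\phi=\psi^{-z}$. If $f$ is a polynomial, then by \eqref{exp}
$z\mapsto\phi^z(f)$ is a continuous polynomial on $X^{**}$. For general $f$,
density and the hypothesis show that it is a limit of such polynomials,
uniformly on bounded sets.
\end{proof}

\begin{proposition}\label{necessity}
If $\M V(X_{p,q})$ has an analytic structure, then $(T_p)$ holds.
\end{proposition}
\begin{proof}
Suppose that $(T_p)$ fails. By Remark~\ref{conditions} there are
$t_k\ge k+2$ with $\omega((t_k^p+1/k)^{1/p})\ge k\,\omega(t_k)$. Put
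$h_k=1/(kt_k^p)$. Then $e^{h_k}t_k\ge(t_k^p+1/k)^{1/p}$, so
Lemma~\ref{obstruction} provides a character $\phi$. Take $r,\eps,C$ for
$\phi$ from Lemma~\ref{section}. For infinitely many $k$, inequality
\eqref{key} reads
\[
n_kh_k\big(k(r/e)^p-3\big)\le1+\log C .
\]
This is impossible, because $n_kh_k\ge\kappa\,\omega(t_k)\to\infty$.
\end{proof}

\begin{theorem}\label{all}
For an admissible $\eta$ the following are equivalent.\\
$(i)$ $\omega(t+1)=O(\omega(t))$.\\
$(ii)$ $HV(X)$ is translation invariant for some (or every) $X\neq\{0\}$.\\
$(iii)$ $\esv$ splits into sheets for every Banach space $X$.\\
$(iv)$ $\esv$ has an analytic structure for every symmetrically regular $X$.\\
$(v)$ $\M V(\cc\oplus_1\ell_2)$ has an analytic structure.
\end{theorem}
\begin{proof}
Assume $(i)$. Given $R>0$, choose $K$ with $\omega(t+R)\le K(\omega(t)+1)$
for all $t\ge0$. For $\|z\|\le R$ we have $M(\tau_zf,t)\le M(f,t+R)$, and so
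$\|\tau_zf\|_\eps\le e^\eps\|f\|_{\eps/K}$. Lemma~\ref{sheets} gives
$(iii)$. The same estimate for $z\in X$ and $f\in HV(X)$ gives $(ii)$ for
every $X$. The implications $(iii)\Rightarrow(iv)\Rightarrow(v)$ are clear,
and $(v)\Rightarrow(i)$ is Proposition~\ref{necessity}.

Finally, assume $(ii)$ for one space $X$. Take $x_0\in X$ and $x^*\in X^*$
of norm one with $x^*(x_0)=1$. By the closed graph theorem,
$\|f(x_0+\cdot)\|_1\le C\|f\|_\eps$ for some $C$ and $\eps$. With
$f=(x^*)^n$ we get $(t+1)^ne^{-\omega(t)}\le Ca_\eps(n)$ for all $t$ and
$n$. Lemma~\ref{moments}(b), at the point $t+1$ and with $\gamma=\eps/2$,
gives $\frac\eps2\omega(t+1)\le\omega(t)+\log(CC_\eps)$. Hence $(i)$ holds.
\end{proof}

On a particular space, translations may act on the spectrum even though they
do not act on the algebra.

\begin{theorem}\label{lp}
Let $1\le p<\infty$, and let $X=\ell_p$ or, more generally, $X=X_{p,q}$ with
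$p\le q<\infty$. For an admissible $\eta$ the following are equivalent.\\
$(i)$ $\omega((t^p+1)^{1/p})=O(\omega(t))$.\\
$(ii)$ $\esv$ splits into sheets.\\
$(iii)$ $\esv$ has an analytic structure.
\end{theorem}
\begin{proof}
By Proposition~\ref{necessity} and Theorem~\ref{all}, only
$(i)\Rightarrow(ii)$ for $p>1$ remains. In this case $X$ is reflexive. Let
$S_N$ be the projection onto the first $N$ coordinates, the summand $\cc$
being the first one, and let $R_N=I-S_N$. Since $p\le q$,
\begin{equation}\label{disjoint}
\|S_Nb+R_Nx\|^p\le\|b\|^p+\|x\|^p\qquad(b,x\in X).
\end{equation}

Let $\phi\in\esv$ satisfy $|\phi(f)|\le C\|f\|_\eps$, and put $a=\pi(\phi)$.
For a polynomial $g$, the difference $g(x)-g(S_Na+R_Nx)$ belongs to the
ideal of $\Pol(X)$ generated by the functions $x_i-a_i$, $i\le N$. So $\phi$
vanishes on it. Apply this to $g=\tau_zf$, where $f\in\Pol(X)$ and
$\|z\|\le R$. With $b=a+z$ we get
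\[
\phi(\tau_zf)=\phi\big(x\mapsto f(S_Nb+R_Nz+R_Nx)\big).
\]
Put $f_N(x)=f(S_Nb+R_Nx)$. Since $\|R_Nz\|\to0$ and the degrees are bounded,
$\phi(\tau_zf)=\lim_N\phi(f_N)$.

By $(i)$ there is $K$ such that
$\omega\big((t^p+(\|a\|+R)^p)^{1/p}\big)\le K(\omega(t)+1)$ for all $t\ge0$.
Then \eqref{disjoint} gives $\|f_N\|_\eps\le e^\eps\|f\|_{\eps/K}$. Hence
$|\phi(\tau_zf)|\le Ce^\eps\|f\|_{\eps/K}$, and Lemma~\ref{sheets} applies.
\end{proof}

We turn to the growth of $f''$ along the sheets.

\begin{theorem}\label{doubling}
For an admissible $\eta$ the following are equivalent.\\
$(i)$ $\omega(2t)=O(\omega(t))$.\\
$(ii)$ For every Banach space $X$, $\esv$ splits into sheets and
$z\mapsto\phi^z(f)$ belongs to $HV(X^{**})$ for all $\phi\in\esv$ and
$f\in HV(X)$.\\
$(iii)$ The assertion in $(ii)$ holds for $X=\ell_2$.
\end{theorem}
\begin{proof}
Under $(i)$ the spectrum splits into sheets by Theorem~\ref{all}, and
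$\omega(s+t)\le K(\omega(s)+\omega(t)+1)$ for some $K$. Given $\phi$, we
have $|\phi(f)|\le C\|f\|_\eps$ for all small $\eps$. Therefore
\[
|\phi^z(f)|\le Ce^{\eps}e^{\eps\omega(\|z\|)}\|f\|_{\eps/K},
\]
first for polynomials and then for all $f$. This proves $(ii)$, which
contains $(iii)$.

Suppose that $(iii)$ holds and $(i)$ fails. Choose $t_k\ge k+2$ with
$\omega(e^{1/k}t_k)\ge k\,\omega(t_k)$. Take $\phi$ from
Lemma~\ref{obstruction}, with $p=q=2$ and $h_k=1/k$. The functionals
$e^{-\omega(\|z\|)}\phi^z$, $z\in\ell_2$, are pointwise bounded. So there
are $C$ and $\eps$ with $|\phi^z(f)|\le Ce^{\omega(\|z\|)}\|f\|_\eps$ for
all $z$ and $f$. Now \eqref{key} with $r=t_k$ gives, for infinitely many
$k$,
\[
e^{-2}n_k\le1+\log C+\omega(t_k)+3n_k/k\le1+\log C+4n_k/k .
\]
This contradicts $n_k\to\infty$.
\end{proof}

\begin{example}\rm
The function $\eta(t)=e^{-t^\alpha}$ satisfies $(\Delta)$ for every
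$\alpha>0$, while \eqref{CScond} requires $\alpha\le1$.

For $\eta(t)=\exp(1-e^{t^\alpha})$ we have $\omega(t)=e^{t^\alpha}-1$. Here
$(\Delta)$ always fails. Condition $(T_p)$ says that
$(t^p+1)^{\alpha/p}-t^\alpha$ is bounded, that is, $\alpha\le p$. In
particular, for $\alpha=2$ the spectrum $\M V(\ell_2)$ splits into sheets
although $HV(\ell_2)$ is not translation invariant. For the same $\eta$ and
the isomorphic space $\cc\oplus_1\ell_2$, the spectrum has no analytic
structure.
\end{example}

\section{Comparison of spectra}\label{sec-comp}

In finite dimensions all the algebras $HV(X)$ have the same spectrum. On
$\ell_q$, different algebras never do.

\begin{theorem}\label{rigid}
Let $1\le q<\infty$, and let $\eta_1,\eta_2$ be admissible, with associated
families $V_1,V_2$ and functions $\omega_1,\omega_2$. Then
$\M V_1(\ell_q)\subseteq\M V_2(\ell_q)$ if and only if
$\omega_2=O(\omega_1)$. In particular, the two spectra coincide only if
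$HV_1(\ell_q)=HV_2(\ell_q)$.
\end{theorem}
\begin{proof}
If $\omega_2=O(\omega_1)$, then $HV_2(\ell_q)\subseteq HV_1(\ell_q)$
continuously, and the inclusion of the spectra follows.

Otherwise, take $t_k\to\infty$ with $\omega_2(t_k)\ge k^2\omega_1(t_k)>0$.
Let $n_k$ be given by Lemma~\ref{moments}(b) for $\omega_2$, with $t=t_k$
and $\gamma=1/k$. For large $k$ we have
$n_k\log t_k\ge\kappa\,\omega_1(t_k)$. So Proposition~\ref{growth} applies
to $\omega_1$ with $h_k=\kappa\,\omega_1(t_k)/n_k$. It gives
$\phi\in\M V_1(\ell_q)$ with
$\|\phi_{n_k}\|\ge t_k^{n_k}e^{-\kappa\omega_1(t_k)}$ for infinitely many
$k$. If $\phi$ belonged to $\M V_2(\ell_q)$, Lemma~\ref{moments}(b) would
give $\|\phi_{n_k}\|\le Ct_k^{n_k}e^{-k\omega_1(t_k)}$ for all large $k$, a
contradiction.
\end{proof}

We now consider more general spaces. Say that $X$ has \emph{property $(P)$}
if, for some $m\ge1$, there are polynomials of finite type
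$P_i\in\Pol(^mX)$, $i\in\na$, such that
\begin{equation}\label{P}
\inf_i\|P_i\|>0\qquad\text{and}\qquad\sum_i|P_i(x)|\le C_0\|x\|^m
\quad(x\in X).
\end{equation}

\begin{example}\rm
Suppose that there is a noncompact operator $T:X\to\ell_q$, $q<\infty$. Then
there are disjointly supported norm one functionals $y_i^*$ on $\ell_q$ with
$\inf_i\|y_i^*\circ T\|>0$, and $P_i=(y_i^*\circ T)^{\lceil q\rceil}$
satisfies \eqref{P}. This covers every space containing $\ell_1$, since the
inclusion $\ell_1\to\ell_2$ is $2$-summing and hence extends to $X$
\cite{DJT}. It also covers every infinite dimensional superreflexive space,
since a normalized basic sequence in $X^*$ has an upper $\ell_s$-estimate
for some $s>1$ \cite{J}.
\end{example}

Whenever $X$ has property $(P)$, we take the least possible $m$ in
\eqref{P}. After rescaling the $P_i$, we fix unit vectors $x_i$ with
$P_i(x_i)=1$. For $I\subseteq\na$ and $w\in\cc$ put
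\[
G_I^w=\prod_{i\in I}(1-wP_i).
\]
The partial products converge pointwise and are uniformly bounded on bounded
sets. So $G_I^w\in H_b(X)$, and
\begin{equation}\label{G}
M(G_I^w,t)\le\exp(C_0|w|t^m).
\end{equation}
The Taylor series of $G_I^w$ has the form $\sum_kw^kE_k$ with
$E_k\in\Pol(^{mk}X)$. Hence $w\mapsto G_I^w$ is entire with values in
$H_b(X)$.

\begin{lemma}\label{deep}
Let $X$ have property $(P)$, let $N\ge1$, and let $\mathcal U$ be a free
ultrafilter on an infinite set $I\subseteq\na$. There are unimodular scalars
$\zeta_1,\dots,\zeta_{2^N}$ such that, with
\[
y=\sum_{l=1}^{2^N}\zeta_lx_{i_l}\qquad\text{and}\qquad
\Lim=\lim_{i_1,\mathcal U}\cdots\lim_{i_{2^N},\mathcal U},
\]

{\rm(a)} $\Lim P(y)=0$ for all $P\in\Pol(^kX)$ with $1\le k\le N$;

{\rm(b)} $\Lim\bar P_{i_1}(a+\lambda y)=\lambda^m$ for all $a\in X^{**}$ and
$\lambda\in\cc$.
\end{lemma}
\begin{proof}
We use the doubling procedure of Prouhet. Start with the list $(1)$. At step
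$j=1,\dots,N$, append to the list its multiple by a number $\xi$ with
$\xi^j=-1$. Suppose that the old limit annihilates the degrees
$1,\dots,j-1$, and let $P$ be $k$-homogeneous with $1\le k\le j$. The
binomial formula gives $\Lim P(x+\xi y)=P(x)+\xi^k\Lim P(y)$. The new limit
of $P$ is therefore $(1+\xi^k)\Lim P(y)$, which is $0$ both for $k<j$ and
for $k=j$. This proves (a). Note that $\zeta_1=1$.

For (b), fix $b\in X^{**}$ and $0\le k<m$. Let $SP$ be the $k$-homogeneous
part of $\tau_bP$. The operator $S:\Pol(^mX)\to\Pol(^kX)$ is bounded and
preserves finite type. Applying it to finite sums of the $P_i$ with
unimodular coefficients, we get $\sum_i|SP_i(x)|\le C_0\|S\|\,\|x\|^k$. It
follows that $\|SP_i\|\to0$: this is clear if $k=0$, and if $k\ge1$ it
follows from the minimality of $m$. Thus $\tau_bP_i-P_i\to0$ uniformly on
bounded sets.

Now let $b$ be the iterated weak-star limit of
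$a+\lambda\sum_{l\ge2}\zeta_lx_{i_l}$. Each $\bar P_i$ is weak-star
continuous, so the limit in (b) equals
$\lim_{i,\mathcal U}\tau_bP_i(\lambda x_i)=\lambda^m$.
\end{proof}

\begin{theorem}\label{larger}
If $X$ has property $(P)$, then $\M_b(X)\subsetneq\esv$ for every admissible
$\eta$.
\end{theorem}
\begin{proof}
For each $N$, Lemma~\ref{deep} with $I=\na$ gives a character
$\psi(f)=\Lim f(y)$ in $\M_b(X)$ that vanishes in the degrees $1,\dots,N$.
By \eqref{G} we have $|G_\na^1(y)|\le|1-P_{i_1}(y)|\exp(C_02^{Nm})$. So
$\psi(G_\na^1)=0$, whereas $G^1_\na(0)=1$. Hence $\psi$ is not the
evaluation at $0$, and $0<R(\psi)<\infty$. Composing with a dilation, we can
give $R(\psi)$ any positive value.

We construct $\theta^{(k)}\in\M_b(X)$ and integers $n_k\ge1$, starting from
$\theta^{(0)}(f)=f(0)$. Suppose that $\theta^{(k-1)}\in\M_s$. Choose $N$
larger than $n_1,\dots,n_{k-1}$ and such that
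$2^{1-N}e^{\omega(2s+4k)}\le2^{-k}$. Take $\psi$ as above with $R(\psi)=2k$.
There are $n_k$ and a norm one $P\in\Pol(^{n_k}X)$ with $|\psi(P)|>k^{n_k}$.
For $|\lambda|=1$ the formula
\[
\theta_\lambda(f)=\theta^{(k-1)}\big(x\mapsto\psi(f(x+\lambda\,\cdot))\big),
\qquad f\in\Pol(X),
\]
defines an element of $\M_{s+2k}$ that agrees with $\theta^{(k-1)}$ in
degrees at most $N$. The value $\theta_\lambda(P)$ is a polynomial in
$\lambda$ with leading coefficient $\psi(P)$. So
$|\theta_\lambda(P)|>k^{n_k}$ for some $|\lambda|=1$. Let $\theta^{(k)}$ be
this $\theta_\lambda$.

By Lemma~\ref{schwarz},
$|\theta^{(k)}(f)-\theta^{(k-1)}(f)|\le2^{-k}\|f\|_1$. Hence $\theta^{(k)}$
converges pointwise to some $\phi\in\esv$. Later steps do not change the
values in degree $n_k$, so $\|\phi_{n_k}\|>k^{n_k}$ for all $k$. Thus
$\phi\notin\M_b(X)$.
\end{proof}

Next we show that property $(P)$ rules out an analytic structure for some
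weight, whatever the norm of $X$. For $\theta,\theta'\in\M_t$ write
\[
d_t(\theta,\theta')=\sup\{|\theta(f)-\theta'(f)|: f\in H_b(X),\
M(f,t)\le1\}.
\]

\begin{lemma}\label{dense}
Let $X$ have property $(P)$ and let $t,r>0$. The elements of $\M_t$ through
which there is no $r$-section with values in $\M_t$ are $d_t$-dense in
$\M_t$.
\end{lemma}
\begin{proof}
Fix $\gamma>0$ and put
\[
A=2^{m+1},\qquad c=\frac r{A\,2^N},\qquad\rho=e\,c^{-m},\qquad
s=\lfloor C_0\rho t^m\rfloor+1 .
\]
Since $s=O(2^{mN})$, we can choose $N$ so that $2sA^{-N}<\gamma$. Take
disjoint infinite sets $I_1,\dots,I_s\subseteq\na$, and define for
$\theta\in\M_t$
\[
J_l(\theta)=\int_{|w|=\rho}\log|\theta(G_{I_l}^w)|\,\frac{|dw|}{2\pi\rho}.
\]
The entire function $w\mapsto\theta(G_{I_l}^w)$ equals $1$ at $0$, so
$J_l(\theta)\ge0$. Multiplicativity and \eqref{G}, applied to the union of
the $I_l$, give
\begin{equation}\label{mass}
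\sum_{l=1}^sJ_l(\theta)\le C_0\rho t^m<s .
\end{equation}

We claim that if there is an $r$-section $\Phi$ through $\theta$ with values
in $\M_t$, then for each $l\le s$ there is $\theta'\in\M_t$ with
\begin{equation}\label{step}
d_t(\theta,\theta')\le2A^{-N}\qquad\text{and}\qquad
\sum_{j\le l}J_j(\theta')\ge1+\sum_{j<l}J_j(\theta).
\end{equation}
Use Lemma~\ref{deep} with $I=I_l$, and define $\theta_\lambda\in\M_t$ by
\[
\theta_\lambda(f)=\Lim\Phi(c\lambda y)(f),\qquad|\lambda|<A .
\]
For $f\in H_b(X)$, the function $x\mapsto\Phi(x)(f)$ is holomorphic and
bounded by $M(f,t)$ on the ball of radius $r$. Its Taylor series converges
uniformly on smaller balls. So $\theta_\lambda(f)$ is holomorphic in
$\lambda$, and by Lemma~\ref{deep}(a) the difference
$\theta_\lambda(f)-\theta(f)$ vanishes to order greater than $N$ at $0$. The
Schwarz lemma gives $d_t(\theta,\theta_\lambda)\le2A^{-N}$ for
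$|\lambda|=1$.

Put $a=\pi(\theta)$. Since $P_i$ is of finite type,
$\Phi(x)(P_i)=\bar P_i(a+x)$. Separating one factor of the product, we get
\[
|\Phi(c\lambda y)(G_{I_l}^w)|\le|1-w\bar P_{i_1}(a+c\lambda y)|
\exp(C_0|w|t^m).
\]
Let $|\lambda|=1$. By Lemma~\ref{deep}(b), $\theta_\lambda(G_{I_l}^w)$
vanishes at $w=(c\lambda)^{-m}$, a point of modulus $\rho/e$. Jensen's
formula gives $J_l(\theta_\lambda)\ge1$.

On the other hand, $\log|\theta_\lambda(G_{I_j}^w)|$ is subharmonic in
$\lambda$ or identically $-\infty$, and it is bounded above uniformly for
$|w|=\rho$. By Fubini's theorem, the mean of
$\sum_{j<l}J_j(\theta_\lambda)$ over $|\lambda|=1$ is at least
$\sum_{j<l}J_j(\theta)$. Hence $\theta'=\theta_\lambda$ satisfies
\eqref{step} for some $|\lambda|=1$. This proves the claim.

Start from any element of $\M_t$ and apply the claim with $l=1,2,\dots$ for
as long as a section exists. By \eqref{mass}, it cannot be applied $s$
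times. So the process stops at a character without such a section, whose
distance from the initial one is at most $2sA^{-N}<\gamma$.
\end{proof}

\begin{theorem}\label{bad}
If $X$ has property $(P)$, then there is an admissible $\eta$ for which
$\esv$ has no analytic structure.
\end{theorem}
\begin{proof}
Let $t_k=e^k$. We will take $\eta=e^{-\omega}$, where
\[
\omega(t)=\sum_{k\ge1}k\,n_k\log^+(t/t_k)
\]
for suitable integers $1=n_0<n_1<\cdots$. Such an $\eta$ is admissible, and
$\omega$ is convex in $\log t$. The value $\omega(t_k)$ depends only on
$n_1,\dots,n_{k-1}$. Moreover
\begin{equation}\label{corner}
a_\eps(j)\le t_k^j\qquad\text{if }j\le n_k\text{ and }\eps\ge1/k .
\end{equation}

Put $\theta^{(0)}(f)=f(0)$. Suppose that $\theta^{(k-1)}$ and
$n_1,\dots,n_{k-1}$ have been chosen. By Lemma~\ref{dense} there is
$\theta^{(k)}\in\M_{t_k}$, through which no $(1/k)$-section has values in
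$\M_{t_k}$, such that
\begin{equation}\label{close}
d_{t_k}(\theta^{(k)},\theta^{(k-1)})\le2^{-k}\min\big(e^{-\omega(t_k)},\,
t_k^{-n_{k-1}}/n_{k-1}\big).
\end{equation}
We claim that, for some $n>n_{k-1}$, no $(1/k)$-section $\Phi$ satisfies
\begin{equation}\label{finite}
\|(\Phi(0)-\theta^{(k)})_j\|\le\frac1n,\qquad\|\Phi(x)_j\|\le k\,t_k^j
\qquad(j\le n,\ \|x\|<1/k).
\end{equation}
Otherwise, choose such a section $\Phi_n$ for each $n$. For $f\in\Pol(X)$
let $\Phi(x)(f)$ be the limit of $\Phi_n(x)(f)$ along a fixed free
ultrafilter. These functions of $x$ are uniformly bounded for $n\ge\deg f$.
So the limit is bounded, and it is holomorphic by Montel's theorem on
complex lines. Thus $\Phi$ is a $(1/k)$-section through $\theta^{(k)}$ with
$\|\Phi(x)_j\|\le kt_k^j$ for all $j$. Its values then lie in $\M_{t_k}$,
contrary to the choice of $\theta^{(k)}$. Let $n_k$ be an integer as in the
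claim.

By \eqref{close}, $\theta^{(k)}$ converges pointwise on $HV(X)$ to some
$\phi\in\esv$, and $\|(\phi-\theta^{(k)})_j\|\le1/n_k$ for $j\le n_k$.
Suppose that $\esv$ has an analytic structure, and take $\Phi,r,\eps,C$ from
Lemma~\ref{section}. For $k\ge\max(C,1/r,1/\eps)$, estimate \eqref{corner}
shows that $\Phi$ satisfies \eqref{finite} with $n=n_k$. This is a
contradiction.
\end{proof}

\begin{corollary}\label{uncond}
If $X$ has an unconditional basis, the following are equivalent.\\
$(i)$ Every polynomial on $X$ is approximable.\\
$(ii)$ $\esv=X^{**}$ for every admissible $\eta$.\\
$(iii)$ $\esv=\M_b(X)$ for some admissible $\eta$.\\
$(iv)$ $\esv$ has an analytic structure for every admissible $\eta$.
\end{corollary}
\begin{proof}
A character $\phi$ agrees with the evaluation at $\pi(\phi)$ on the
polynomials of finite type, so $(i)$ implies $(ii)$. Clearly $(ii)$ implies
$(iii)$ and $(iv)$. By Theorems~\ref{larger} and \ref{bad}, it remains to
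see that $X$ has property $(P)$ when $(i)$ fails. This is a standard block
argument.

Let $P$ be a nonapproximable homogeneous polynomial of least degree $m$, and
let $R_N$ be the projection that deletes the first $N$ coordinates. Then
$P-P\circ R_N$ is a finite sum of products of a coordinate and a polynomial
of degree $m-1$, so it is approximable. Hence $\inf_N\|P\circ R_N\|>0$. It
follows that there are projections $E_i$ onto successive finite blocks of
the basis such that the polynomials of finite type $P_i=P\circ E_i$ satisfy
$\inf_i\|P_i\|>0$.

Given $x$, choose unimodular $\lambda_i$ with $\lambda_i^mP_i(x)=|P_i(x)|$.
Let the $\xi_i$ be independent and uniformly distributed on the $m$-th roots
of unity. If $K$ is the unconditional constant of the basis, then for every
$l$
\[
\sum_{i\le l}|P_i(x)|=\mathbb E\,P\Big(\sum_{i\le l}\xi_i\lambda_iE_ix\Big)
\le K^m\|P\|\,\|x\|^m .
\]
This is \eqref{P}.
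\end{proof}

The unconditional basis was used only to obtain property $(P)$. We do not
know whether Corollary~\ref{uncond} remains true for every Banach space
whose dual has the approximation property.

\end{document}
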